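# Extremal conformal structures on projective surfaces: a short proof by freezing the connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mettler proved that a conformal structure on an oriented projective surface is critical for the energy $\mathcal E_{\mathfrak p}$ if and only if its canonical lift to a certain pseudo-Riemannian six-manifold is weakly conformal. We give a short proof. We hold one suitable connection fixed while the metric varies. Up to a constant and a term of second order, the energy then contains no derivatives of the metric, so its first variation can be read off. The same formula gives Mettler's Dirichlet energy identity. It also shows that the Blaschke conformal structure of a closed properly convex surface of negative Euler characteristic is the unique global minimiser of the energy.

## 1. Introduction

Let $\Sigma$ be a connected oriented surface without boundary, not necessarily compact. Everything is smooth. For a 1-form $\gamma$ put $\iota(\gamma)=\gamma\otimes\mathrm{Id}+\mathrm{Id}\otimes\gamma$. A *projective structure* $\mathfrak p$ is a class of torsion-free connections with the same unparametrised geodesics. Equivalently, it is a set $\{\nabla+\iota(\gamma):\gamma\in\Omega^1(\Sigma)\}$. The *Weyl connections* of a conformal structure $[g]$ are the connections $\nabla^g+g\otimes\beta^\sharp-\iota(\beta)$, where $\nabla^g$ is the Levi-Civita connection and $\beta$ is a 1-form.

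Matveev and Trautman [MT] found a tensor $A_{[g]}$ that vanishes exactly when $\mathfrak p$ contains a Weyl connection of $[g]$. Mettler [M1] introduced the energy
$$\mathcal E_{\mathfrak p}([g])=\int_\Sigma|A_{[g]}|_g^2\,d\mu_g .$$
He calls $[g]$ *extremal* if, for every compact $\Omega\subset\Sigma$, the integral over $\Omega$ is stationary under all variations of $[g]$ supported in $\Omega$. He also constructed a bundle $Y\to\Sigma$ with an indefinite metric $h_{\mathfrak p}$, and a lift $\widetilde{[g]}:\Sigma\to Y$ of each conformal structure. Section 2 recalls the definitions. The lift is *weakly conformal* if $\widetilde{[g]}^*h_{\mathfrak p}$ is a function times $g$, with no condition on the sign of the function.

The main theorem of [M1] is part (a) below, and part (b) is its companion.

**Theorem 1 (Mettler).** *Let $(\Sigma,\mathfrak p)$ be an oriented projective surface and $[g]$ a conformal structure on it.*

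*(a) $[g]$ is extremal if and only if $\widetilde{[g]}:(\Sigma,[g])\to(Y,h_{\mathfrak p})$ is weakly conformal.*

*(b) If $\Sigma$ is compact, then*
$$\frac12\int_\Sigma\operatorname{tr}_g\widetilde{[g]}^*h_{\mathfrak p}\,d\mu_g=\mathcal E_{\mathfrak p}([g])-2\pi\chi(\Sigma)\ \ge\ -2\pi\chi(\Sigma),$$
*with equality if and only if $\mathfrak p$ contains a Weyl connection of $[g]$.*

### Previous work

The only earlier proof I know is the moving-frames proof in [M1, §§3–4]. It derives complex structure equations on the Cartan bundle, reduces that bundle twice, and expresses the energy density through a 2-form on it. It then differentiates this form along a family of reduced bundles. A further construction shows that every infinitesimal variation is realised. The recent paper [M3] treats a related functional on metrics, by linearising the Levi-Civita connection and computing a formal adjoint.

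Several ingredients used below are known.

- The *aligned* connection is due to Fox [F]. His Einstein equations include the vanishing of its trace-free symmetric Ricci tensor.
- Lemma 2 for aligned connections, and its integrated form for all connections, appear in [M2, §3]. There the conformal structure is fixed and the connection varies.
- Lemma 3 parallels a formula for the four-dimensional metric of Dunajski and Mettler [DM]; see [M2, §2].

Both lemmas are proved in full here.

### What is new

The new step is to use the curvature identity of Lemma 2 with the *connection fixed and the metric varying*, as in the Palatini principle of general relativity. Both conditions in Theorem 1(a) then reduce at once to the same equation: the symmetric Ricci tensor of the aligned connection is a multiple of $g$.

The proof consists of two pointwise computations, together with the Gauss–Bonnet and divergence theorems. It uses no structure equations and no complex geometry of $Y$, and it linearises neither $A_{[g]}$ nor $\nabla^g$. The Cartan connection appears only because $h_{\mathfrak p}$ and the lift are defined through it, and it is never differentiated.

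Section 4 recovers the application to convex surfaces in [M1]. It also proves a global minimality theorem, Theorem 5, which appears to be new. A rigidity theorem of Mettler and Paternain [MP] is an immediate consequence.

## 2. Definitions

Components refer to a local oriented $g$-orthonormal frame $e_1,e_2$ with dual coframe $\omega=(\omega^1,\omega^2)^t$. Repeated indices are summed. We put $\operatorname{Ric}(V,W)=\operatorname{tr}(U\mapsto R(U,V)W)$ and write $\operatorname{Ric}^\pm$ for its symmetric and skew parts.

### 2.1. The tensor $A$ and the aligned connection

Take any $\nabla\in\mathfrak p$ and any metric $g$. Write $T=\nabla-\nabla^g$ and $T(e_j,e_k)=T_{ijk}e_i$, so that $T_{ijk}=T_{ikj}$. Define 1-forms $\tau$ and $\beta$ from the two traces of $T$:
$$T_{ijj}=2\tau_i,\qquad T_{jji}=3\tau_i-2\beta_i. \tag{1}$$
Then define $A$ by
$$\nabla=\underbrace{\nabla^g+g\otimes\beta^\sharp-\iota(\beta)}_{\text{a Weyl connection}}+A+\iota(\tau). \tag{2}$$
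In components this reads $T=A+B$, where
$$B_{ijk}=\beta_i\delta_{jk}+\delta_{ij}\gamma_k+\delta_{ik}\gamma_j,\qquad\gamma=\tau-\beta .$$
The traces of $B$ are exactly those in (1), so all traces of $A$ vanish. Conversely, the vanishing of these traces forces (1), so the decomposition (2) with $A$ trace-free is unique. Since the dimension is two, the vanishing of the traces says
$$A_{112}=A_{211}=-A_{222},\qquad A_{221}=A_{122}=-A_{111}.$$
Hence $A_{ijk}$ is totally symmetric and $|A|^2=4(A_{111}^2+A_{112}^2)$.

Changing $\nabla$ within $\mathfrak p$ changes only $\tau$ in (2). Rescaling $g$ changes only $\beta$, because $\nabla^{e^{2u}g}=\nabla^g-g\otimes du^\sharp+\iota(du)$. Therefore:

- $A$ depends only on $(\mathfrak p,[g])$, and it vanishes if and only if $\mathfrak p$ contains a Weyl connection of $[g]$.
- Exactly one $\nabla\in\mathfrak p$ has $\tau=0$. It depends only on $(\mathfrak p,[g])$ and is called the *$[g]$-aligned connection*.

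The tensor $A$ is the tensor $A_{[g]}$ of [M1]. Indeed, the latter is defined as $(T-g\otimes X)_0$, where $T_0=T-\frac13\iota(T_{jji}\omega^i)$ and $X=\frac34\operatorname{tr}_gT_0$. By (1) we have $X=\beta^\sharp$, so $A_{[g]}=(A+\iota(\gamma))_0=A$.

### 2.2. The target and the lift

These are the definitions of [M1, §§3–4]. A choice of $\nabla\in\mathfrak p$ identifies Cartan's bundle [C] with $P=F^+\times\mathbb R_2$. Here $F^+$ is the bundle of oriented coframes and $\mathbb R_2$ is the space of row vectors $\xi=(\xi_1,\xi_2)$. Let $\omega$ also denote the tautological form on $F^+$, let $\eta$ be the connection form of $\nabla$, and let $S$ be the matrix of $\operatorname{Ric}^+-\frac13\operatorname{Ric}^-$. The Cartan connection is
$$\theta=(\theta^a_b)_{a,b=0,1,2}=\begin{pmatrix}-\frac13\operatorname{tr}\eta-\xi\omega& d\xi-\xi\eta-(S\omega)^t-\xi\omega\xi\\[2pt] \omega&\eta-\frac13(\operatorname{tr}\eta)I+\omega\xi\end{pmatrix}. \tag{3}$$
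A different choice of $\nabla\in\mathfrak p$ only translates the coordinate $\xi$, so we may compute with any representative.

The group $\mathrm{CO}(2)=\mathbb R^+\times\mathrm{SO}(2)$ acts on $P$ by
$$(u,\xi)\cdot a=\big((\det a)^{-1}a^{-1}u,\ (\det a)\,\xi a\big),$$
and $Y=P/\mathrm{CO}(2)$. Put
$$\zeta_1=\theta^1_0+\mathrm i\theta^2_0,\qquad\zeta_2=(\theta^1_1-\theta^2_2)+\mathrm i(\theta^1_2+\theta^2_1),\qquad\zeta_3=\theta^0_1+\mathrm i\theta^0_2 .$$
The metric $h_{\mathfrak p}$ is defined by its pullback to $P$, which in terms of symmetric products is
$$\operatorname{Re}(\zeta_1\bar\zeta_3)+\tfrac12\,\zeta_2\bar\zeta_2. \tag{4}$$
This metric is also Kähler–Einstein [M1], but that fact plays no role here.

A section of $Y$ *covers* $[g]$ if it is locally represented by a pair $(\omega,\xi)$, with $\omega$ an oriented $g$-orthonormal coframe and $\xi$ an $\mathbb R_2$-valued function. The *lift* $\widetilde{[g]}$ is the unique such section along which $\zeta_2$ is a multiple of $\bar\zeta_1$. Its existence and uniqueness will be visible in the proof of Lemma 3.

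## 3. Proof of Theorem 1

**Lemma 2.** *For every $\nabla\in\mathfrak p$ and every metric $g$, with Gauss curvature $K_g$,*
$$|A|_g^2=-\operatorname{tr}_g\operatorname{Ric}(\nabla)+|\tau|_g^2+2K_g+\operatorname{div}_g(2\beta-\tau). \tag{5}$$

*Proof.* Write $T_U=T(U,\cdot)$. The curvature of $\nabla=\nabla^g+T$ is
$$R(U,V)=R^g(U,V)+(\nabla^g_UT)_V-(\nabla^g_VT)_U+[T_U,T_V]. \tag{6}$$
Contracting twice and using (1) gives
$$\operatorname{tr}_g\operatorname{Ric}=2K_g+\operatorname{div}_g(2\tau)-\operatorname{div}_g(3\tau-2\beta)+\langle3\tau-2\beta,2\tau\rangle-T_{ijl}T_{lij}.$$
Substitute $T=A+B$ in the last term. The mixed terms vanish, because each summand of $B$ contains a Kronecker delta and $A$ is trace-free. Since $A$ is totally symmetric,
$$
\begin{aligned}
T_{ijl}T_{lij}&=|A|^2+B_{ijl}\,(\beta_l\delta_{ij}+\delta_{li}\gamma_j+\delta_{lj}\gamma_i)\\
&=|A|^2+\langle3\tau-2\beta,\beta+\gamma\rangle+\langle2\tau,\gamma\rangle\\
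&=|A|^2+5|\tau|^2-4\langle\beta,\tau\rangle .
\end{aligned}
$$
As $\langle3\tau-2\beta,2\tau\rangle=6|\tau|^2-4\langle\beta,\tau\rangle$, this proves (5). ∎

**Lemma 3.** *If $\nabla$ is the $[g]$-aligned connection, then*
$$\widetilde{[g]}^*h_{\mathfrak p}=-\operatorname{Ric}^+(\nabla)+\tfrac12|A|_g^2\,g. \tag{7}$$

*Proof.* Use this $\nabla$ in (3), and consider a section $(\omega,\xi)$ covering $[g]$. Then $\zeta_1=\omega^1+\mathrm i\omega^2$. The form $\zeta_2$ depends only on the trace-free symmetric part of $\eta+\omega\xi$. In an orthonormal frame, the matrix of a Weyl connection is skew plus scalar. So by (2) only $A$ and $\omega\xi$ contribute:
$$
\begin{aligned}
\zeta_2&=2(A_{11k}+\mathrm iA_{12k})\,\omega^k+(\xi_1+\mathrm i\xi_2)\zeta_1\\
&=2(A_{111}+\mathrm iA_{112})\,\bar\zeta_1+(\xi_1+\mathrm i\xi_2)\zeta_1 .
\end{aligned}
$$
Thus the lift is the section $\xi=0$. Along it we have $\zeta_2\bar\zeta_2=|A|^2g$. We also have $\theta^0_j=-S_{jk}\omega^k$, so
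$$\operatorname{Re}(\zeta_1\bar\zeta_3)=-S_{jk}\,\omega^j\omega^k=-\operatorname{Ric}^+ .$$
Inserting these in (4) gives (7). ∎

**Proof of Theorem 1(a).** Let $\nabla$ be the $[g]$-aligned connection and write $\operatorname{Ric}=\operatorname{Ric}(\nabla)$. This connection stays fixed throughout.

Take a variation of $[g]$ supported in a compact set $\Omega$. Represent it by the metrics $g_t$ with area form $d\mu_g$. Then $g_0=g$, the derivative $\dot g$ at $t=0$ is trace-free, and $g_t=g$ outside $\Omega$. Enlarging $\Omega$ adds a constant to the energy. We may therefore assume that $\Omega$ has smooth, possibly empty, boundary and that $g_t=g$ near $\partial\Omega$.

Let $\beta_t,\tau_t$ be the 1-forms of the pair $(\nabla,g_t)$. Apply (5) to this pair and integrate over $\Omega$. Near $\partial\Omega$ nothing depends on $t$. So the integrals of the last two terms of (5) are independent of $t$, by the Gauss–Bonnet and divergence theorems. Hence
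$$\int_\Omega|A_{[g_t]}|^2_{g_t}\,d\mu_{g_t}=\text{const}-\int_\Omega\operatorname{tr}_{g_t}\operatorname{Ric}\,d\mu_g+\int_\Omega|\tau_t|^2_{g_t}\,d\mu_g .$$
Since $\tau_0=0$, the last integral is $O(t^2)$. In the first integral on the right only the inverse metric varies. Therefore
$$\frac{d}{dt}\Big|_{t=0}\int_\Omega|A_{[g_t]}|^2_{g_t}\,d\mu_{g_t}=\int_\Omega\langle\operatorname{Ric}^+_\circ,\dot g\rangle_g\,d\mu_g, \tag{8}$$
where $\operatorname{Ric}^+_\circ$ is the $g$-trace-free part of $\operatorname{Ric}^+$.

If $\operatorname{Ric}^+_\circ=0$, then $[g]$ is extremal by (8). Conversely, suppose $[g]$ is extremal. For any compactly supported function $\rho\ge0$, the variation $[g+t\rho\operatorname{Ric}^+_\circ]$ has $\dot g=\rho\operatorname{Ric}^+_\circ$. Then (8) gives $\int\rho\,|\operatorname{Ric}^+_\circ|^2d\mu_g=0$, so $\operatorname{Ric}^+_\circ=0$.

By (7), the trace-free part of $\widetilde{[g]}^*h_{\mathfrak p}$ is $-\operatorname{Ric}^+_\circ$. So $[g]$ is extremal if and only if its lift is weakly conformal. ∎

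**Proof of Theorem 1(b).** Take the trace of (7) and use (5) with $\tau=0$:
$$\tfrac12\operatorname{tr}_g\widetilde{[g]}^*h_{\mathfrak p}=|A|^2-K_g-\operatorname{div}_g\beta .$$
Integrating over $\Sigma$ gives the identity. Equality in the bound means $A=0$, which means that $\mathfrak p$ contains a Weyl connection of $[g]$. ∎

## 4. Convex surfaces and global minimality

This section is not needed for Theorem 1. Here $\Sigma$ is compact. Integrating (5) gives, for every $\nabla\in\mathfrak p$ and every metric $g$,
$$\mathcal E_{\mathfrak p}([g])=4\pi\chi(\Sigma)-\int_\Sigma\operatorname{tr}_g\operatorname{Ric}(\nabla)\,d\mu_g+\int_\Sigma|\tau|_g^2\,d\mu_g . \tag{9}$$

A flat projective structure is *properly convex* if its developing map is a diffeomorphism onto a bounded convex subset of an affine chart of $\mathbb{RP}^2$. As in [M1], we use the following theorem of Labourie [La] and Loftin [Lo].

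> Let $\chi(\Sigma)<0$. Then $\mathfrak p$ is properly convex if and only if it contains a connection $\nabla^g+A$ for which $A_{ijk}$ is the real part of a holomorphic cubic differential and $K_g=-1+\frac12|A|_g^2$. The metric $g$ is then unique. It is the *Blaschke metric* of $\mathfrak p$.

The condition on $A_{ijk}$ means that it is totally symmetric, trace-free and divergence-free. For totally symmetric trace-free $A$ we have $A_{ijl}A_{lik}=\frac12|A|^2\delta_{jk}$, so (6) gives
$$\operatorname{Ric}(\nabla^g+A)=\big(K_g-\tfrac12|A|^2\big)g+\operatorname{div}_gA .$$
The last term is trace-free. Hence, for $\chi(\Sigma)<0$, the theorem can be restated as follows.

**(LL)** *$\mathfrak p$ is properly convex with Blaschke metric $g$ if and only if the $[g]$-aligned connection has $\beta=0$ and $\operatorname{Ric}=-g$.*

Following [M1], call $[g]$ *closed* if the Weyl connection in (2) induces a flat connection on $\Lambda^2T^*\Sigma$. Since $A$ is trace-free, the aligned connection induces the same connection there. The first Bianchi identity gives $\operatorname{tr}R(U,V)=-2\operatorname{Ric}^-(U,V)$. So $[g]$ is closed if and only if its aligned connection has $\operatorname{Ric}^-=0$. Combining this with the proof of Theorem 1(a),
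$$[g]\text{ is closed and extremal}\iff\operatorname{Ric}=-fg\ \text{ for some function }f. \tag{10}$$

**Corollary 4 ([M1]).** *Let $\mathfrak p$ be flat and $\chi(\Sigma)<0$. A conformal structure is closed and extremal if and only if $\mathfrak p$ is properly convex and the conformal structure is that of its Blaschke metric.*

*Proof.* The "if" part follows from (LL) and (10). The converse is a tensor form of the argument in [M1].

Suppose the aligned connection has $\operatorname{Ric}=-fg$. For a projectively flat connection with symmetric Ricci tensor, $\nabla\operatorname{Ric}$ is totally symmetric. This is the classical flatness criterion; see [NS, Chapter I]. Regard $A$ as a cubic form. By (2) we have $\nabla g=2\beta\otimes g-2A$, so
$$-\nabla\operatorname{Ric}=(df+2f\beta)\otimes g-2fA .$$
A tensor $\alpha\otimes g$, with $\alpha$ a 1-form, is totally symmetric only if $\alpha=0$. Hence $df=-2f\beta$. Along each curve this is a linear ODE, so $f$ vanishes everywhere or nowhere.

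By (9), $2\int f\,d\mu_g=\mathcal E_{\mathfrak p}([g])-4\pi\chi(\Sigma)>0$, so $f>0$. Replace $g$ by $fg$, which does not change the aligned connection. For the new metric $f=1$, and the equation $df=-2f\beta$ gives $\beta=0$. Now apply (LL). ∎

Because (9) is exact, freezing the connection also compares conformal structures that are far apart.

**Theorem 5.** *Let $(\Sigma,\mathfrak p)$ be a compact oriented projective surface, not necessarily flat. Suppose that $[g]$ is extremal and that its aligned connection has negative definite $\operatorname{Ric}^+$. Then $[g]$ is the unique global minimiser of $\mathcal E_{\mathfrak p}$. In particular, this holds for the Blaschke conformal structure of a properly convex surface with $\chi(\Sigma)<0$.*

*Proof.* Let $\nabla$ be the $[g]$-aligned connection, so that $\operatorname{Ric}^+=-fg$ with $f>0$. Represent any conformal structure by a metric $\hat g$ with $d\mu_{\hat g}=d\mu_g$. Apply (9) to $(\nabla,\hat g)$ and to $(\nabla,g)$, and subtract:
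$$\mathcal E_{\mathfrak p}([\hat g])-\mathcal E_{\mathfrak p}([g])=\int_\Sigma\Big(f\,(\operatorname{tr}_{\hat g}g-2)+|\hat\tau|^2_{\hat g}\Big)\,d\mu_g .$$
The eigenvalues of $g$ with respect to $\hat g$ are positive and have product $1$. So $\operatorname{tr}_{\hat g}g\ge2$, with equality only where $\hat g=g$. This proves the first assertion, and the second follows from (LL) and (10). ∎

Mettler and Paternain proved the following result using a transport equation and an extension of Pestov's identity.

**Corollary 6 ([MP]).** *If $\chi(\Sigma)<0$ and a properly convex $\mathfrak p$ contains a Weyl connection, then this connection is the Levi-Civita connection of a hyperbolic metric.*

*Proof.* The conformal structure preserved by the connection has zero energy. By Theorem 5 it is the class of the Blaschke metric $g$. Thus $A_{[g]}=0$ and $K_g=-1$. The given connection and $\nabla^g$ are both $[g]$-aligned members of $\mathfrak p$, so they coincide. ∎

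Mettler [M1, §5] suggests that the Blaschke conformal structure is even the only *critical point* of $\mathcal E_{\mathfrak p}$. Theorem 5 does not settle that question.
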